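\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{A direct proof that high powered relations preserve largeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite index normal subgroup of a group $G$, and suppose that
$H$ maps onto a non--cyclic free group. By a theorem of Lackenby and
Olshanskii--Osin, the quotient of $G$ by the $n$th powers of finitely many
given elements of $H$ is large for all sufficiently big $n$. We prove this by
writing down an epimorphism from a finite index subgroup of the quotient onto
$\Z_n*\Z_n$. The same construction gives a short route to the periodic groups
of Olshanskii and Osin.
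\end{abstract}

\maketitle

\section{Introduction}

A group is called {\it large} if one of its finite index subgroups maps onto a
non--cyclic free group. We write $\ncl{S}^G$ for the smallest normal subgroup
of $G$ containing $S$, and $\Z_n$ for $\Z/n\Z$. The subject of this note is the
following theorem, due to Lackenby \cite{Lac} for finitely generated groups and
to Olshanskii and Osin \cite{OO} in general.

\begin{thm}\label{main}
Suppose that a finite index normal subgroup $H$ of a group $G$ maps onto a
non--cyclic free group, and let $g_1,\ldots,g_k\in H$. Then
$G/\ncl{g_1^n,\ldots,g_k^n}^G$ is large for all but finitely many
$n\in\mathbb N$.
\end{thm}

Both earlier proofs reduce to the case of a free group and then verify the
hypotheses of a separate largeness theorem. Lackenby cuts an $n$--fold cyclic
cover of the presentation complex into two pieces, estimates their mod $p$
cohomology, and applies a criterion from his work on homology growth.
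Olshanskii and Osin use the Magnus embedding and the residual $p$--finiteness
of free groups to find a finite index subgroup with at least two more
generators than relators. They then apply the Baumslag--Pride theorem
\cite{BP}.

The proof given here needs none of these tools. Take a cycle of length $n$
with a loop at each vertex, and label four of the loops by
$x,x^{-1},y,y^{-1}$, where $x$ and $y$ generate the factors of $\Z_n*\Z_n$.
For a suitable spacing of the four loops, every relator dies for one of two
reasons. Either it stays near one vertex and reads the $n$th power of an
element of $\langle x\rangle$ or $\langle y\rangle$, or it travels around the
cycle and reads $x^Sx^{-S}y^Sy^{-S}$, for some $S$, on each lap. The only
outside fact we use is that $\Z_n*\Z_n$ is large for $n\ge3$.

Several ingredients are borrowed. The reduction to a free group is that of
\cite{Lac,OO}. The cyclic cover goes back to \cite{BP}. Its use for
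Theorem~\ref{main} and the division of the relators into two kinds are
Lackenby's, as is the observation that the two kinds may carry different
exponents \cite[Theorem~2.1]{Lac}. Killing relators of the first kind by
sending their roots into finite subgroups of a virtually free group is an idea
of St\"ohr \cite{St}; see also \cite[Section~3]{Z}. What appears to be new is
the explicit labelling, which kills the relators of the second kind as well
and so makes a largeness criterion unnecessary.

The labelling also yields the second theorem of \cite{OO}. Given a sequence of
primes $\Pi=(p_1,p_2,\ldots)$, a group $Q$ is said to be {\it $\Pi$--graded} if
it has normal subgroups $Q=Q_0\ge Q_1\ge\ldots$ with trivial intersection such
that each $Q_{i-1}/Q_i$ is abelian of exponent dividing $p_i$.

\begin{thm}[Olshanskii, Osin]\label{periodic}
Every infinite sequence of primes $\Pi$ admits an infinite $\Pi$--graded group
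that is finitely generated and periodic.
\end{thm}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}. In
Section~\ref{sec:per} we deduce Theorem~\ref{periodic} by the inductive scheme
of \cite{OO}, with a new proof of the inductive step.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $F$ be the free group with basis $a,b$. For $w\in F$, let $|w|$ be the
length of $w$ and $e(w)$ the exponent sum of $a$ in $w$. Put
$$P_q=\langle x,y\mid x^q,y^q\rangle=\Z_q*\Z_q .$$
We quote one textbook fact.

\begin{lem}[{\cite[Ch.~I, \S1.3, Proposition~4]{Serre}}]\label{free}
The kernel $C_q$ of the natural map $P_q\to\Z_q\times\Z_q$ is free of rank
$(q-1)^2$.
\end{lem}

Fix integers $\ell\ge1$ and $q\ge2$, and set $L=3\cdot\ell!$. Thus $L>2\ell$,
and $L$ is divisible by each of $1,\ldots,\ell$. Fix also $n\ge4L$. Call an
integer a {\it mark} if it is congruent modulo $n$ to one of $0,L,2L,3L$.
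Distinct marks are at least $L$ apart. Let $f\colon\Z\to P_q$ be the
$n$--periodic function that equals $1$ off the marks and satisfies
$$f(0)=x,\qquad f(L)=x^{-1},\qquad f(2L)=y,\qquad f(3L)=y^{-1}.$$
Define a right action of $F$ on the set $P_q\times\Z_n$ by
$$(p,v)\,a=(p,\,v+1),\qquad (p,v)\,b=(p\,f(v),\,v).$$
(We represent elements of $\Z_n$ by integers.) Given $w\in F$, let
$b^{\varepsilon_1},\ldots,b^{\varepsilon_r}$ be the occurrences of $b^{\pm1}$
in $w$ from left to right, and let $s_i$ be the exponent sum of $a$ in the
prefix preceding the $i$th occurrence. Applying $w$ letter by letter, we get
\begin{equation}\label{act}
(p,v)\,w=\bigl(p\,h_w(v),\,v+e(w)\bigr),\qquad
h_w(v)=f(v+s_1)^{\varepsilon_1}\cdots f(v+s_r)^{\varepsilon_r}.
\end{equation}

\begin{lem}\label{key}
Let $|w|\le\ell$. If $e(w)=0$, then $w^q$ acts trivially. If $e(w)\ne0$, then
$w^n$ acts trivially.
\end{lem}

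\begin{proof}
Write $h=h_w$ and $e=e(w)$. Inverting $w$ if necessary, we may assume
$0\le e\le\ell$. Since $|s_i|\le\ell$, we have $h(v)=1$ unless $v=z+u$ for a
mark $z$ and some $|u|\le\ell$. In that case each $v+s_i$ is within $2\ell<L$
of $z$, so it is a mark only if it equals $z$. Hence
\begin{equation}\label{local}
h(z+u)=f(z)^{\sigma(u)},\qquad\text{where }\
\sigma(u)=\sum_{i\,:\,s_i=-u}\varepsilon_i .
\end{equation}
Note that the exponent $\sigma(u)$ does not depend on $z$.

Suppose $e=0$. By \eqref{local}, each $h(v)$ is a power of $x$ or of $y$, so
$(p,v)\,w^q=(p\,h(v)^q,v)=(p,v)$.

Suppose $e>0$. It is enough to show that $w^n$ fixes one point in every
$\langle w\rangle$--orbit, so we consider a point $(p,v)$ with
$-\ell\le v<e-\ell$. We have
$$(p,v)\,w^n=\bigl(p\,h(v)\,h(v+e)\cdots h(v+(n-1)e),\ v\bigr).$$
The arguments of $h$ here are exactly the integers congruent to $v$ modulo $e$
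in $[-\ell,\,en-\ell)$, taken in increasing order. Cut this interval into the
{\it laps} $[jn-\ell,\,(j+1)n-\ell)$, $0\le j<e$. In the $j$th lap, $h$ equals
$1$ outside four disjoint intervals of radius $\ell$, which are centered at the
marks $jn$, $jn+L$, $jn+2L$, $jn+3L$ and contained in the lap. Since $e$
divides $L$, these four marks are congruent modulo $e$, so the same offsets $u$
occur around each of them. By \eqref{local}, the lap contributes
$$x^S\,x^{-S}\,y^S\,y^{-S}=1,$$
where $S$ is the sum of $\sigma(u)$ over all $|u|\le\ell$ with
$jn+u\equiv v\pmod e$. Thus $w^n$ fixes $(p,v)$.
\end{proof}

\begin{lem}\label{epi}
Let $G$, $H$, $g_1,\ldots,g_k$ be as in Theorem~\ref{main}. There is $n_0$ such
that for all $n\ge n_0$ and $q\ge2$ one can find $K\lhd H$ with
$H/K\cong\Z_n$ and an epimorphism $\theta\colon K\to P_q$ satisfying
$$\ncl{g_1^N,\ldots,g_k^N}^G\le\ker\theta$$
for every common multiple $N$ of $n$ and $q$.
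\end{lem}

\begin{proof}
Every non--cyclic free group maps onto $F$, so there is an epimorphism
$\varphi\colon H\to F$. Choose a finite set $T$ with $G=TH$, and let $\ell\ge1$
bound the lengths of the words $\varphi(t^{-1}g_it)$, where $t\in T$ and
$1\le i\le k$. Put $n_0=12\cdot\ell!$. For $n\ge n_0$, let $H$ act on
$P_q\times\Z_n$ through $\varphi$. The elements $t^{-1}g_i^Nt$ act trivially by
Lemma~\ref{key}. Their normal closure in $H$ is
$R=\ncl{g_1^N,\ldots,g_k^N}^G$, so $R$ acts trivially.

Let $K$ be the stabilizer in $H$ of the set $P_q\times\{0\}$, that is, the
kernel of the epimorphism $H\to\Z_n$ induced by $e\circ\varphi$. By
\eqref{act}, each $g\in K$ acts on this set as right multiplication by an
element $\theta(g)\in P_q$. This defines a homomorphism
$\theta\colon K\to P_q$ with $R\le\ker\theta$. It is onto, because it sends
$\varphi$--preimages of $b$ and $a^{2L}ba^{-2L}$ to $x$ and $y$.
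\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge\max\{n_0,3\}$, put $R=\ncl{g_1^n,\ldots,g_k^n}^G$, and apply
Lemma~\ref{epi} with $q=N=n$. The subgroup $\theta^{-1}(C_n)/R$ has index
$n^3|G:H|$ in $G/R$ and maps onto $C_n$, which is a non--cyclic free group by
Lemma~\ref{free}.
\end{proof}

\begin{rem}
With more labels, the threshold $12\cdot\ell!$ drops to $\ell^2+5\ell+2$. Write
$(1-t)(1-t^2)\cdots(1-t^\ell)=\sum_{v\in\Z}c_vt^v$, and put
$D=\ell(\ell+1)/2$ and $M=D+2\ell+1$. For $n\ge2M=\ell^2+5\ell+2$, set
$f(v)=x^{c_v}$ and $f(M+v)=y^{c_v}$ for $0\le v\le D$, and $f=1$ on the rest of
$[0,n)$. The function $\tau(u)=\sum_i\varepsilon_ic_{u+s_i}$ vanishes outside
$[-\ell,D+\ell]$. For $u$ in this interval, \eqref{act} gives
$h(u)=x^{\tau(u)}$ and $h(M+u)=y^{\tau(u)}$, while $h=1$ on the rest of
$[-\ell,n-\ell)$. This settles the case $e=0$ as before. If $1\le e\le\ell$,
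then $1-t^e$ divides our polynomial, so $c$, and hence $\tau$, sums to zero
over each residue class modulo $e$. Each lap therefore contributes $x^0y^0$.
Finally, $\theta$ is onto since $f(0)=x$ and $f(M)=y$.
\end{rem}

\section{Building periodic $\Pi$--graded groups}\label{sec:per}

Fix $\Pi=(p_1,p_2,\ldots)$. As in \cite{OO}, put $\delta_0(G)=G$ and let
$\delta_i(G)$ be generated by all commutators and all $p_i$th powers of
elements of $\delta_{i-1}(G)$. The following properties are immediate by
induction.

\begin{enumerate}
\item[(i)] The subgroup $\delta_i(G)$ is characteristic, and has finite index
if $G$ is finitely generated. An epimorphism $G\to\overline G$ maps
$\delta_i(G)$ onto $\delta_i(\overline G)$.

\item[(ii)] Let $r<s$ and $m=p_{r+1}\cdots p_s$. Then $\delta_s(G)$ contains
the $m$th power of each element of $\delta_r(G)$. Moreover, every homomorphism
from $\delta_r(G)$ to an abelian group of exponent dividing $m$ is trivial on
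$\delta_s(G)$.
\end{enumerate}

\begin{lem}\label{step}
Let $G$ be finitely generated, let $g\in G$, and assume that $\delta_r(G)$ maps
onto $F$. Then there are $s>r$ and $N\ge1$ such that $g^N\in\delta_s(G)$ and
$\delta_s\bigl(G/\ncl{g^N}^G\bigr)$ maps onto $F$.
\end{lem}

\begin{proof}
After replacing $g$ by a positive power, we may assume that $g$ lies in
$H=\delta_r(G)$. Take $n_0$ from Lemma~\ref{epi}, and choose $j>r$ with
$n=p_{r+1}\cdots p_j\ge n_0$. Set $s=j+2$, $q=p_{j+1}p_{j+2}$ and $N=nq$, and
let $K$ and $\theta$ be given by that lemma. Three applications of (ii) yield
$$g^N\in\delta_s(G),\qquad \delta_j(G)\le K,\qquad
\theta(\delta_s(G))\le C_q .$$
By (i), $\theta(\delta_s(G))$ has finite index in $C_q$. As $q\ge4$, it is a
non--cyclic free group. Since $\theta$ kills $R=\ncl{g^N}^G$, this free group
is a quotient of $\delta_s(G)/R=\delta_s(G/R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
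List the elements of $F$ as $w_1,w_2,\ldots$, and use the same symbols for
their images in quotients of $F$. Starting from $G_0=F$ and $r_0=0$,
Lemma~\ref{step} produces integers $r_i>r_{i-1}$ and $N_i\ge1$ and groups
$G_i=G_{i-1}/\ncl{w_i^{N_i}}^{G_{i-1}}$ such that
$w_i^{N_i}\in\delta_{r_i}(G_{i-1})$ and $\delta_{r_i}(G_i)$ maps onto $F$. Put
$$G=F/\ncl{w_1^{N_1},w_2^{N_2},\ldots}^F,\qquad
Q=G\Big/\bigcap_i\delta_i(G).$$
The group $Q$ is finitely generated, periodic and $\Pi$--graded.

For $j>i$ we have $r_j\ge r_i+1$, so the kernel of $G_{j-1}\to G_j$ lies in
$\delta_{r_i+1}(G_{j-1})$. By (i), the kernel of $G_i\to G$ then lies in
$\delta_{r_i+1}(G_i)$, and so
$$\delta_{r_i}(G)/\delta_{r_i+1}(G)\cong
\delta_{r_i}(G_i)/\delta_{r_i+1}(G_i).$$
The right side is non--trivial because $\delta_{r_i}(G_i)$ maps onto a group of
order $p_{r_i+1}$. Thus the series $\delta_i(G)$ has infinitely many
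non--trivial factors, and $Q$ is infinite.
\end{proof}

\end{document}
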